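\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{axiom}[equation]{Axiom}
\newtheorem{nota}[equation]{Notation}
\newtheorem{fact}[equation]{Fact}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\title{An elementary proof of Haag duality for local topological orders}
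\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In [\arxiv{2605.10693}], Naaijkens, Penneys, and Wallick used Tomita--Takesaki theory to show that a local topological order (LTO) satisfying their axiom (LTO-HD), together with conditions on faithfulness and central supports, has Haag duality for cone-like regions.
We give a one-page proof using only orthogonal projections and strong limits.
It does not use the faithfulness condition, which turns out to follow from the other hypotheses.
We also show that the local algebras need not be finite dimensional, and that the condition on central supports cannot be dropped.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The anyons of a topologically ordered spin system can be recovered from the von Neumann algebras that its ground state assigns to cones \cite{Naa11,Oga22}.
This construction relies on some form of \emph{Haag duality}: every operator commuting with the observables in a cone should lie in the algebra of the complementary cone.
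Haag duality can fail for gapped ground states \cite{WW26}, so one wants local conditions that guarantee it.

Naaijkens, Penneys, and Wallick \cite{NPW26} found such a condition for the \emph{local topological orders} (LTOs) of \cite{JNPW25}.
An LTO consists of local algebras $\fA(R)$ and local ground state projections $p_R$, and it determines a canonical state $\psi$.
A cone-like region $\Lambda$ then has a von Neumann algebra $\cA(\Lambda)$ on $L^2(\fA,\psi)$ and a ground state projection $p_\Lambda\in\cA(\Lambda)$.
Their axiom \ref{LTO:HD}, recalled below, says that a local excitation along the cut between a cone $\Lambda_+$ and its complement $\Lambda_-$ can be created from either side.

In this article, we give a short proof of their main result \cite[Thm.~A]{NPW26}, in the following form.

\begin{thmalpha}
\label{thm:Main}
Suppose that an LTO $(\fA,p)$ satisfies \ref{LTO:HD} and that its local algebras are finite dimensional.
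If $p_{\Lambda_\pm}$ has central support one in $\cA(\Lambda_\pm)$ for both signs, then
\[
\cA(\Lambda_+)'=\cA(\Lambda_-)\qquad\text{on }L^2(\fA,\psi).
\]
\end{thmalpha}

As in \cite{NPW26}, the local algebras need not be tensor products and the cone algebras need not be factors.
The original statement also assumes that $\psi$ is faithful on the boundary algebras $\cB(\Lambda_\pm)\coloneqq p_{\Lambda_\pm}\cA(\Lambda_\pm)p_{\Lambda_\pm}$, which we do not need.

The proof in \cite{NPW26} compresses to the $\cB(\Lambda_\pm)$ and identifies them with completions of nets of local boundary algebras.
It then builds conditional expectations onto these local algebras, and applies Takesaki's theorem \cite{Tak72} and Tomita's theorem.
We use none of these steps, and show directly that any $x\in\cA(\Lambda_+)'$ and $y\in\cA(\Lambda_-)'$ commute.
If $\omega$ is the vector state extending $\psi$ and $e$ projects onto the excitations along a finite piece of the cut, a two-line computation gives
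\[
\omega(xey)=\omega(yex).
\]
As the piece grows, this becomes $\omega([x,y])=0$.
The other matrix coefficients of $[x,y]$ are then obtained by changing $x$ and $y$.

The closest antecedents of this argument are the commutation theorems of Rieffel \cite{Rie74} and Rieffel--van Daele \cite{RvD75}.
From them come the ideas of testing two commutants against a single vector $\Omega$, and of comparing $(x\Omega,x^*\Omega)$ with $(b\Omega,b^*\Omega)$ for $b$ in the smaller algebra.
The theorem of \cite{RvD75} was used to prove Haag duality for the Toric Code \cite{Naa12}, for abelian Quantum Double Models \cite{FN15}, and for a class containing the Levin--Wen models \cite{OPR25}.
The use of the projection $p_{\Lambda_+}p_{\Lambda_-}$ comes from \cite{OPR25,NPW26}.
Our contribution is the observation that under \ref{LTO:HD} an orthogonal projection already supplies the operator $b$, and that the argument can be run on the whole GNS space.
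Thus no commutation theorem is invoked, and there is no reduction to an algebra with a cyclic vector.

Other approaches to Haag duality have appeared recently.
Liu and van Luijk \cite{LvL26} characterize it, for factors generated by matrix algebras, by the decay of a conditional mutual information, using approximate Petz recovery.
Kato and Ogata \cite{KO26} derive it from the entanglement bootstrap axioms using modular theory.
There are also characterizations by uniqueness of purifications \cite{vLSW25} and by steering \cite{vLMOSW26}.
Our proof is independent of these results.

We recall the definitions in \S\ref{sec:Background} and prove Theorem \ref{thm:Main} in \S\ref{sec:Proof}.
In \S\ref{sec:Hypotheses}, which the proof does not use, we show that faithfulness is automatic, that finite dimensionality can be removed, and that the central support condition cannot.

\section{Background}
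\label{sec:Background}

This section fixes notation, following \cite{JNPW25,NPW26}.

\subsection{Nets of algebras and the canonical state}

A \emph{region} is a finite disk-like subset of $\bbZ^d$, meaning that the union of the unit cubes centered at its points is bounded by a topological sphere.
A \emph{net of algebras} is a unital $\mathrm{C}^*$-algebra $\fA$ with unital $\mathrm{C}^*$-subalgebras $\fA(R)$, indexed by regions, such that
\begin{enumerate}[label=\textup{(N\arabic*)}]
\item $\fA(\emptyset)=\bbC 1$,
\item $\fA(R)\subset\fA(S)$ for $R\subset S$,
\item\label{N:Local} $\fA(R)$ and $\fA(S)$ commute for disjoint $R,S$, and
\item\label{N:Dense} the union of the $\fA(R)$ is norm dense in $\fA$.
\end{enumerate}
An LTO $(\fA,p)$ also has projections $p_R\in\fA(R)$ with $p_S\leq p_R$ for $R\subset S$, subject to four axioms \cite[\S2.1]{NPW26}.
The first says that $p_S\fA(R)p_S=\bbC p_S$ when $R\ll S$, i.e., when $S$ surrounds $R$ by a fixed margin.
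The \emph{canonical state} is defined by $p_Scp_S=\psi(c)p_S$ for $c\in\fA(R)$ and $R\ll S$, so that $\psi(p_R)=1$.
The other three axioms will play no role.

\begin{nota}
We let $\fA$ act on its GNS space $H\coloneqq L^2(\fA,\psi)$, with cyclic vector $\Omega$, and we put $\omega\coloneqq\langle\Omega|\,\cdot\,\Omega\rangle$ on $B(H)$.
Inner products are linear on the right.
Since $\psi(p_R)=1$, we have $p_R\Omega=\Omega$ for every region $R$.
\end{nota}

\subsection{Cone algebras and the Haag duality axiom}

Fix a cone-like region $\Lambda_+$ with complement $\Lambda_-$, and write
\[
\cA_\pm=\cA(\Lambda_\pm)\coloneqq\Big(\bigcup_{R\subset\Lambda_\pm}\fA(R)\Big)''\subset B(H),
\qquad\qquad
p_\pm=p_{\Lambda_\pm}\coloneqq\bigwedge_{R\subset\Lambda_\pm}p_R\in\cA_\pm.
\]
Then $p_\pm\Omega=\Omega$, and $\cA_+$ commutes with $\cA_-$ by \ref{N:Local}.

For a region $R$, set $R_\pm\coloneqq R\cap\Lambda_\pm$.
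We call $R\ll S$ an \emph{admissible pair} if it is of the kind considered in \cite[\S3]{NPW26}: the sets $R,S,R_\pm,S_\pm$ are sufficiently large regions, $S_\pm$ surrounds $R_\pm$ except along the cut, and the cut crosses the boundaries of $R$ and $S$ transversely.
The shapes of these sets will not matter.
We only use that admissible pairs occur at all scales, i.e., that each finite set lies in $R$ for some admissible pair.
For coordinate half-spaces, the case written out in \cite[\S3.2]{NPW26}, one takes concentric boxes.
For general cone-like regions this is a tacit convention of \cite{NPW26}, whose proof needs it to obtain a cyclic vector, and we keep that convention.

\begin{axiom}[{\cite[\S3]{NPW26}}]
\mbox{}
\begin{enumerate}[label=\textup{(LTO-HD)},leftmargin=*]
\item\label{LTO:HD}
Every admissible pair $R\ll S$ satisfies
\[
p_{S_+}\fA(R_+)p_S=p_{S_+}p_{S_-}\fA(R)p_S=p_{S_-}\fA(R_-)p_S.
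\]
\end{enumerate}
\end{axiom}

\begin{fact}
\label{fact:CentralSupport}
If a projection $q$ has central support one in a von Neumann algebra $M\subset B(H)$, then $MqH$ has dense span.
Indeed, its closed span is invariant under $M$ and $M'$, so the projection onto it is central and dominates $q$.
\end{fact}

\section{Haag duality for the cone algebras}
\label{sec:Proof}

We start with the computation announced in the introduction.

\begin{lem}
\label{lem:Exchange}
Suppose $V_\pm\subset\cA_\pm$ are finite dimensional subspaces, closed under adjoints, with $V_+\Omega=V_-\Omega\eqqcolon K$.
Let $e$ be the orthogonal projection onto $K$.
Then
\begin{equation}
\label{eq:Exchange}
\omega(xey)=\omega(yex)
\qquad\qquad\forall\,x\in\cA_+',\ y\in\cA_-'.
\end{equation}
\end{lem}
\begin{proof}
Choose $b\in V_-$ with $ex\Omega=b\Omega$, so that $(x-b)\Omega\perp K$.
Each $a\in V_+$ commutes with $x-b$ and has $a^*\Omega\in K$, so
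\begin{equation}
\label{eq:Adjoint}
\langle a\Omega|(x-b)^*\Omega\rangle=\langle(x-b)\Omega|a^*\Omega\rangle=0.
\end{equation}
Thus $(x-b)^*\Omega\perp K$ as well.
As $b^*\Omega\in K$, this says $ex^*\Omega=b^*\Omega$.
Since $y$ commutes with $b$,
\[
\omega(xey)=\langle ex^*\Omega|y\Omega\rangle=\omega(by)=\omega(yb)=\omega(yex).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Choose admissible pairs $R^n\ll S^n$ with $S^n\subset R^{n+1}$ and $\bigcup_nR^n=\bbZ^d$.
Every region in $\Lambda_\pm$ eventually lies in $S^n_\pm$, so the projections $q_n\coloneqq p_{S^n_+}p_{S^n_-}$ decrease strongly to $p_+p_-$.
The subspaces $V^n_\pm\coloneqq p_{S^n_\pm}\fA(R^n_\pm)p_{S^n_\pm}$ of $\cA_\pm$ are finite dimensional and closed under adjoints.
Applying \ref{LTO:HD} to the vector $\Omega$, which every $p_R$ fixes, gives
\begin{equation}
\label{eq:Kn}
V^n_+\Omega=q_n\fA(R^n)\Omega=V^n_-\Omega\eqqcolon K_n.
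\end{equation}
Let $e_n$ be the projection onto $K_n$.

\medskip\noindent\underline{Step 1:}
\emph{$e_n\to p_+p_-$ strongly.}
If $c$ is a local operator, then $q_nc\Omega\in K_n\subset q_nH$ for large $n$ by \eqref{eq:Kn}.
Hence
\[
e_nc\Omega=e_nq_nc\Omega=q_nc\Omega\longrightarrow p_+p_-c\Omega.
\]
These vectors $c\Omega$ are dense by \ref{N:Dense}, and $\|e_n\|\leq1$.

\medskip\noindent\underline{Step 2:}
\emph{$\omega([x,y])=0$ for all $x\in\cA_+'$ and $y\in\cA_-'$.}
Since $x$ commutes with $p_+$, $y$ commutes with $p_-$, and $p_\pm\Omega=\Omega$, Step 1 gives
\[
\omega(xy)
=\omega(xp_+p_-y)
=\lim_n\omega(xe_ny)
\underset{\eqref{eq:Exchange}}{=}\lim_n\omega(ye_nx)
=\omega(yp_-p_+x)
=\omega(yx).
\]

\medskip\noindent\underline{Step 3:}
\emph{$\cA_+\cA_-\Omega$ has dense span.}
Its closed span contains every $K_n$, and hence $p_+p_-H$ by Step 1.
Being invariant under $\cA_+$ and $\cA_-$, it contains
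\[
\cA_+\cA_-p_+p_-H=\cA_+p_+(\cA_-p_-H).
\]
This set has dense span by two applications of Fact \ref{fact:CentralSupport}.

\medskip\noindent\underline{Step 4:}
\emph{$\cA_+'$ and $\cA_-'$ commute.}
Let $x\in\cA_+'$ and $y\in\cA_-'$.
For $a_1,a_2\in\cA_+$ and $b_1,b_2\in\cA_-$, we again have $b_1^*xb_2\in\cA_+'$ and $a_1^*ya_2\in\cA_-'$.
The $a_i$ commute with $x$, the $b_j$ commute with $y$, and $\cA_+$ commutes with $\cA_-$, so
\[
\langle a_1b_1\Omega|[x,y]\,a_2b_2\Omega\rangle
=\omega\big([\,b_1^*xb_2,\ a_1^*ya_2\,]\big)=0
\]
by Step 2.
Thus $[x,y]=0$ by Step 3.

\medskip
We conclude that $\cA_+'\subset\cA_-''=\cA_-$.
The opposite inclusion is locality.
\end{proof}

\begin{rem}
The LTO axioms entered only through $\psi(p_R)=1$.
The proof therefore applies to any state with this property on a net of algebras with a net of projections, and to any cut for which \eqref{eq:Kn} holds along one exhausting sequence.
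\end{rem}

\section{The hypotheses of the theorem}
\label{sec:Hypotheses}

Besides \ref{LTO:HD}, the statement of \cite[Thm.~A]{NPW26} has three hypotheses.
We consider them in turn.

\subsection{Faithfulness}

The first follows from the others.

\begin{cor}
\label{cor:Faithful}
Under the hypotheses of Theorem \ref{thm:Main}, $\omega$ is faithful on $\cB(\Lambda_\pm)=p_\pm\cA_\pm p_\pm$.
\end{cor}
\begin{proof}
Suppose $a\in p_+\cA_+p_+$ and $a\Omega=0$.
Then $a$ vanishes on $\cA_-\Omega\supset K_n$, so $ap_-=ap_+p_-=0$ by Step 1.
Hence $a$ vanishes on $\cA_-p_-H$, and $a=0$ by Fact \ref{fact:CentralSupport}.
The other sign is symmetric.
\end{proof}

\subsection{Finite dimensionality}

Finite dimensionality served only to make $K$ closed in Lemma \ref{lem:Exchange}.
We can replace it by the classical squaring argument for symmetric operators that are bounded in a stronger norm, cf.~\cite{Lax54}.

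\begin{prop}
Theorem \ref{thm:Main} and Corollary \ref{cor:Faithful} hold for arbitrary local $\mathrm{C}^*$-algebras.
\end{prop}
\begin{proof}
Fix an admissible pair, and put $V_\pm\coloneqq p_{S_\pm}\fA(R_\pm)p_{S_\pm}$ and $K\coloneqq V_+\Omega=V_-\Omega$.
It suffices to prove \eqref{eq:Exchange} for the projection $e$ onto $\overline K$, since the rest of both proofs then applies with $\overline{K_n}$ in place of $K_n$.

For $a\in V_+$ and $b\in V_-$, we have $\langle a^*\Omega|b\Omega\rangle=\langle b^*\Omega|a\Omega\rangle$.
Hence $j_\pm(v\Omega)\coloneqq v^*\Omega$, for $v\in V_\pm$, gives two well-defined conjugate-linear involutions of $K$.
Their product $T\coloneqq j_+j_-$ satisfies $\langle T\xi|\eta\rangle=\langle j_-\eta|j_-\xi\rangle$, so it is symmetric.

The surjections $\fA(R_\pm)\to K$ given by $c\mapsto p_{S_\pm}c\Omega$ induce complete quotient norms $\|\cdot\|_\pm$ on $K$.
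Both dominate the Hilbert space norm, so they are equivalent by the Closed Graph Theorem.
As $j_\pm$ is isometric for $\|\cdot\|_\pm$, there is a $C$ with $\|T\xi\|_-\leq C\|\xi\|_-$ on $K$.
If $\|\xi\|=1$, symmetry gives $\|T^m\xi\|^2\leq\|T^{2m}\xi\|$ for all $m$, and so
\[
\|j_-\xi\|^2\leq\|T\xi\|\leq\|T^{2^k}\xi\|^{2^{-k}}\leq C\|\xi\|_-^{2^{-k}}\xrightarrow{k\to\infty}C.
\]
Thus $j_-$ is bounded for the Hilbert space norm.

Given $x\in\cA_+'$, choose $b_k\in V_-$ with $b_k\Omega\to ex\Omega$.
Then $b_k^*\Omega$ converges in $\overline K$.
As in \eqref{eq:Adjoint}, $\langle a\Omega|(x-b_k)^*\Omega\rangle\to0$ for all $a\in V_+$, so the limit is $ex^*\Omega$.
Therefore, for $y\in\cA_-'$,
\[
\omega(xey)=\lim_k\omega(b_ky)=\lim_k\omega(yb_k)=\omega(yex).
\qedhere
\]
\end{proof}

\subsection{Central supports}

The remaining hypothesis was used only in Step 3.
That step is immediate for quantum spin systems, where $\fA(R)=\fA(R_+)\otimes\fA(R_-)$.
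For abstract nets, the hypothesis cannot be omitted.

\begin{ex}
Place a qubit on each vertex and each edge of $\bbZ^2$.
Write $N_j=|1\rangle\langle1|$ and $X_j$ for the number operator and the bit flip on the qubit $j$.
For an edge $\ell=vw$, put $z_\ell\coloneqq N_\ell(1-N_v)(1-N_w)$.
Assign to a region $R$ its vertices and the edges with both endpoints in $R$.
Let $\fA(R)$ consist of the operators on these qubits that commute with every $z_\ell$, and let $p_R$ project all these qubits onto $|0\rangle$.
Then $p_S\fA(R)p_S=\bbC p_S$ for all $R\subset S$.
So the four axioms of \cite[\S2.1]{NPW26} hold with one dimensional boundary algebras, and $\psi$ is the restriction of the all-zero product state.

If $\ell$ is an edge of $S$ crossing the cut and $c\in\fA(R)$, then
\[
N_\ell\,p_{S_+}p_{S_-}cp_S=z_\ell\,p_{S_+}p_{S_-}cp_S=p_{S_+}p_{S_-}c\,z_\ell p_S=0.
\]
Thus $p_{S_+}p_{S_-}cp_S=p_Scp_S$, and all three spaces in \ref{LTO:HD} equal $\bbC p_S$.

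Now fix an edge $\ell=vw$ with $v\in\Lambda_+$ and $w\in\Lambda_-$.
The operators
\[
x\coloneqq N_\ell,\qquad y\coloneqq N_vX_\ell,\qquad u\coloneqq X_v\prod_{\ell'\ni v}(1-N_{\ell'})
\]
lie in $\fA$, with $x\in\cA_+'$ and $y\in\cA_-'$.
But $\|[x,y]u\Omega\|^2=\psi(u^*N_vu)=1$, so Haag duality fails.
By Theorem \ref{thm:Main}, the central support condition fails too.
In particular it does not hold for every LTO, which answers one half of the question posed in \cite[\S2.4]{NPW26}.
\end{ex}

\end{document}
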